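\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}

\title{Lebesgue constants for positive line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{definition}{Definition}

\begin{document}

\begin{abstract}
Let $L$ be a positive line bundle on a compact complex manifold. We prove that
Lagrange interpolation by holomorphic sections of $L^k$ has Lebesgue constant
at least $c\sqrt k$, whatever the nodes. This order is attained on every
compact Riemann surface. There we also find the order of the best
Marcinkiewicz-Zygmund constant for any number of extra nodes and all
$1\le p\le\infty$.
\end{abstract}
\maketitle

\section{Introduction}
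Interpolation by polynomials of degree $k$ at the roots of unity has Lebesgue
constant of order $\log k$, and no projection from the continuous functions on
the circle onto these polynomials has a norm of smaller order. Thus on the
circle little is lost by interpolating. We will consider spaces in which the
loss is large, and our purpose is to measure it.

Let $M$ be a compact connected complex manifold of dimension $n$, and let $L$
be a holomorphic line bundle on $M$ with a smooth Hermitian metric. Locally
$|s|=|f|e^{-\phi}$, and we assume that the curvature form
$\omega=\frac i\pi\partial\db\phi$ is positive. We write $d$ for the distance
defined by $\omega$, and we take $L^p$ norms with respect to the probability
measure $\mu$ proportional to $\omega^n$. The space of holomorphic sections of
$L^k$ is denoted by $H_k$ and its dimension by $N_k$. For large $k$, $N_k$ is a
polynomial in $k$ of degree $n$.

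\begin{definition}
Let $X\subset M$ be finite and $1\le p<\infty$. The Marcinkiewicz-Zygmund
constant $\Lambda_p(X,k)$ is the infimum of the numbers $\Lambda$ for which
there are weights $w_x\ge0$ with
\begin{equation}\label{mz}
 \sum_{x\in X}w_x|s(x)|^p\le\|s\|_p^p\le\Lambda^p\sum_{x\in X}w_x|s(x)|^p,
 \qquad s\in H_k.
\end{equation}
For $p=\infty$ we use instead the inequality
$\|s\|_\infty\le\Lambda\max_X|s|$.
\end{definition}

We always have $\Lambda_p\ge1$, and $\Lambda_p=\infty$ if $\#X<N_k$. If $X$ is a
set of uniqueness with exactly $N_k$ points, then
$\Lambda_\infty(X,k)=\max_M\sum_x|\ell_x|$, where $\ell_x\in H_k$ has length one
at $x$ and vanishes at the other nodes. This is the \textit{Lebesgue constant},
the norm of the interpolation operator.

\begin{example}
For the hyperplane bundle on $\mathbb P^n$, $H_k$ is the space of homogeneous
polynomials of degree $k$, normed on the unit sphere of $\C^{n+1}$. Ryll and
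Wojtaszczyk \cite{RW} showed that the orthogonal projection onto $H_k$ has
uniform norm at most $2^n$ for all $k$. So comparing interpolation with other
projections says nothing here about the growth of the Lebesgue constants.
\end{example}

The problem is to find this growth for the best nodes. The standard upper bound
is $\Lambda_\infty\le N_k$, given by the Fekete points. In the other direction,
it is known that one cannot have bounded constants at the critical density: see
Lev and Ortega-Cerd\`a \cite{LOC} for line bundles, and the strict density
theorems of Seip \cite{Seip} and of Gr\"ochenig, Haimi, Ortega-Cerd\`a and
Romero \cite{GHOR} for Fock spaces. These results rest on weak limits and give
no rate. The closest quantitative result that we know is due to Borichev,
Gr\"ochenig and Lyubarskii \cite{BGL}, and it concerns $p=2$ and the square
lattices in the classical Fock space. At $1+\varepsilon$ times the critical
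density, the analogue of $\Lambda_2$ for these lattices has order
$\varepsilon^{-1/2}$. For an arbitrary space of dimension $N$, the theorem of
Batson, Spielman and Srivastava \cite{BSS} gives
$\Lambda_2=O(\varepsilon^{-1})$ with $\lceil(1+\varepsilon)N\rceil$ points,
$0<\varepsilon\le1$.

Theorem~\ref{lower} is a lower bound that holds for all sets of nodes, all $p$
and all dimensions. In particular every Lebesgue constant is at least
$c\sqrt k$. Theorem~\ref{upper} shows that the bound is sharp on every compact
Riemann surface. Together they solve the problem when $n=1$:
\[
 \inf_{\#X=N_k+m}\Lambda_p(X,k)\simeq\sqrt{\frac{N_k}{m+1}},
 \qquad 0\le m\le N_k,\quad 1\le p\le\infty,
\]
for large $k$, with constants independent of $k$, $m$ and $p$. Both theorems
are proved in Section~\ref{sharp}, after the necessary lemmas. For $n\ge2$ we
have no matching upper bound, and Section~\ref{several} describes what is left
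open.

\section{Sharp estimates}\label{sharp}

The constants $c,C>0$ and those implicit in $\lesssim$, $\simeq$ and $O(\cdot)$
depend only on $M$, $L$ and the metric, unless we say otherwise. We fix a finite
atlas of coordinate balls, and $r>0$ so small that each ball of radius $2r$
lies well inside one of them. For $h\ge1$ we put $B_h(a)=B(a,r/\sqrt h)$, and
$\lambda B$ is the ball concentric with $B$ and $\lambda$ times as large.

Let $\theta$ be the curvature form of the canonical bundle $K_M$, with the
metric induced by $\omega$. We say that a Hermitian holomorphic line bundle has
\textit{size} $h$ if its curvature form is $h\omega$ or $h\omega+\theta$. Thus
$L^k$ has size $k$. The first three lemmas are standard, and we prove them in
the form that we need.

\begin{lemma}\label{frame}
Let $F$ have size $h\ge1$ and let $a\in M$. There is a holomorphic section
$e_a$ of $F$ on $B_h(a)$ with $|e_a|\simeq1$. For every smooth section $v$ of
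$F$ and $1\le p<\infty$,
\begin{equation}\label{mean}
 |v(a)|\lesssim\Bigl(h^n\int_{B_h(a)}|v|^p\,d\mu\Bigr)^{1/p}
 +h^{-1/2}\sup_{B_h(a)}|\db v|.
\end{equation}
\end{lemma}

\begin{proof}
On a coordinate ball $F$ has a holomorphic frame of length
$e^{-h\phi-\phi_0}$, where $\phi$ is a fixed potential of $\omega$, and
$\phi_0$ is zero or a fixed potential of $\theta$. Take the affine holomorphic
function whose real part is the first order Taylor polynomial of
$h\phi+\phi_0$ at $a$. Multiplying the frame by its exponential we obtain
$e_a$.

For a smooth function $f$ on the unit ball of $\C^n$, the Bochner-Martinelli
formula applied to a cutoff of $f$ gives
$|f(0)|\lesssim\|f\|_{L^1}+\|\db f\|_{L^\infty}$. We rescale this inequality,
apply it to $v/e_a$ and use H\"older's inequality.
\end{proof}

The next lemma is a pointwise form of H\"ormander's theorem. The change of
weight in the proof is that of Berndtsson and Charpentier \cite{BC}.

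\begin{lemma}\label{dbar}
There are $h_0\ge1$ and $\gamma>0$ with the following property. If $F$ has size
$h\ge h_0$ and $\beta$ is a smooth $\db$-closed $(0,1)$-form with values in
$F$, then $\db v=\beta$ has a smooth solution such that
\[
 |v(x)|\lesssim h^{-1/2}\sup_{y\in M}e^{-\gamma\sqrt h\,d(x,y)}|\beta(y)|,
 \qquad x\in M.
\]
\end{lemma}

\begin{proof}
We use H\"ormander's theorem as follows (see \cite[Chapter VIII]{Dem}). Suppose
that, for some smooth metric on $F$, the curvature of $F\otimes K_M^{-1}$ is at
least $h\omega/2$. Then every smooth $\db$-closed $(0,1)$-form $\alpha$ equals
$\db u$ for a unique smooth $u$ orthogonal to the holomorphic sections, and
$\|u\|_2^2\le Ch^{-1}\|\alpha\|_2^2$. Here the norms and the orthogonality refer
to that metric.

Let $v$ be this solution for $\beta$ and the given metric. Embed $M$ smoothly
in a Euclidean space, fix $x$ and put $\psi(y)=\delta(1+h|y-x|^2)^{1/2}$. Then
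$|d\psi|\lesssim\delta\sqrt h$ and $|\partial\db\psi|\lesssim\delta h$. For
$\delta$ small and $h_0$ large, the theorem also applies to the metric
$|\cdot|e^{\psi}$. In this metric $ve^{-2\psi}$ is orthogonal to the
holomorphic sections. Hence
\[
 \int|v|^2e^{-2\psi}d\mu\le\frac Ch\int|\beta-2v\,\db\psi|^2e^{-2\psi}d\mu
 \le\frac Ch\int|\beta|^2e^{-2\psi}d\mu+C\delta^2\int|v|^2e^{-2\psi}d\mu .
\]
We fix $\delta$ so that the last term can be absorbed. Since
$\int e^{-\psi}d\mu\lesssim h^{-n}$ and $\psi$ is bounded on $B_h(x)$, we get
\[
 h^n\int_{B_h(x)}|v|^2\,d\mu\lesssim h^{-1}\sup_M|\beta|^2e^{-\psi}.
\]
As $\psi(y)\ge c\sqrt h\,d(x,y)$, the lemma follows from \eqref{mean}.
\end{proof}

\begin{lemma}\label{pp}
Let $k$ be large, and suppose that the weights $w_x$ satisfy the first
inequality in \eqref{mz}. If $f\ge0$ and
$f(x)\le e^{\gamma\sqrt k\,d(x,y)}f(y)$ for all $x,y\in M$, then
\[
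 \Bigl(\sum_{x\in X}w_xf(x)^p\Bigr)^{1/p}\lesssim\|f\|_p.
\]
\end{lemma}

\begin{proof}
For large $k$ the Bergman kernel $\Pi_k$ of $H_k$ satisfies
\[
 |\Pi_k(a,a)|\simeq k^n,\qquad
 |\Pi_k(y,a)|\lesssim k^ne^{-c\sqrt k\,d(y,a)},
\]
see \cite{Bern,LOC}. The section $t=k^{-n}\Pi_k(\cdot,a)$ is therefore bounded,
$|t(a)|\simeq1$ and $\|t\|_p^p\le C^pk^{-n}$. By Cauchy's estimate for $t/e_a$,
we have $|t|\ge c$ on $\rho B_k(a)$ for a fixed $\rho>0$. Testing \eqref{mz} on
$t$ shows that the total weight in $\rho B_k(a)$ is at most $C^pk^{-n}$. On the
other hand,
\[
 f(x)^p\le C^pk^n\int_{\rho B_k(x)}f^p\,d\mu.
\]
We multiply by $w_x$, sum over $x$ and exchange the sum and the integral.
\end{proof}

We can now prove the lower bound. The plan is to show that a set with a small
constant is still a set of uniqueness in a higher degree, and to count
dimensions. In qualitative form, enlarging the spectrum is Beurling's way of
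obtaining a strict density inequality \cite{Beu}, and it was applied to
polynomials on the circle in \cite{OCS}. Here we need to know how far the
degree can be raised.

\begin{theorem}\label{lower}
There are $c>0$ and $k_0$ such that for $k\ge k_0$, $m\ge0$,
$1\le p\le\infty$ and every set $X\subset M$ with $N_k+m$ points,
\[
 \Lambda_p(X,k)\ge c\Bigl(\frac m{N_k}+\frac1k\Bigr)^{-1/2}.
\]
\end{theorem}

\begin{proof}
Let $j\ge1$ be the least integer with $N_{k+j}>N_k+m$. For large $k$ we have
$N_{k+j}-N_k\ge cjk^{n-1}$ for all $j\ge1$, and so
\begin{equation}\label{j}
 \frac jk\lesssim\frac m{N_k}+\frac1k.
\end{equation}
Since $\Lambda_p\ge1$ we may assume that $j\le k$. Let $\Lambda$ be an
admissible constant in the definition of $\Lambda_p(X,k)$. By the choice of
$j$, there is a nonzero $s\in H_{k+j}$ that vanishes on $X$.

Fix $a\in M$ and write $B=B_j(a)$. Let $e_a$ be the frame of $L^j$ on $B$ given
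by Lemma~\ref{frame}. Take a smooth function $\chi$ with compact support in
$B$, equal to one on $\frac12B$, with $|d\chi|\lesssim\sqrt j$. Then
\[
 u=\chi\,s/e_a
\]
is a smooth section of $L^k$ that vanishes on $X$. The form $\beta=\db u$ is
supported in $B$ and $|\beta|\lesssim\sqrt j\,|s|$. Lemma~\ref{dbar} provides
$v$ such that $u-v\in H_k$ and $|v|\lesssim k^{-1/2}\beta^*$, where
\[
 \beta^*(x)=\sup_ye^{-\gamma\sqrt k\,d(x,y)}|\beta(y)|.
\]

We claim that $\|\beta^*\|_p\lesssim\sqrt j\,\|s\|_{L^p(2B)}$. This is clear
when $p=\infty$. When $p<\infty$, we apply \eqref{mean} to $s$ at each point
$y\in B$. Since $B_{k+j}(y)\subset B_k(y)\cap2B$, this gives
\[
 \beta^*(x)^p\le C^pj^{p/2}k^n\int_{2B}e^{-\gamma\sqrt k\,d(x,y)}|s(y)|^p\,
 d\mu(y),
\]
and the claim follows by integrating in $x$.

On $X$ the holomorphic section $u-v$ equals $-v$. We apply the sampling
inequality to it, and for $p<\infty$ we use Lemma~\ref{pp} with $f=\beta^*$.
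We obtain $\|u-v\|_p\lesssim\Lambda k^{-1/2}\|\beta^*\|_p$. Also
$\|v\|_p\lesssim k^{-1/2}\|\beta^*\|_p$ and $\Lambda\ge1$. Therefore
\[
 \|s\|_{L^p(\frac12B)}\lesssim\|u\|_p\lesssim
 \Lambda\sqrt{j/k}\;\|s\|_{L^p(2B)}.
\]
We raise this to the power $p$ and integrate over the center $a$, or take the
supremum over $a$ if $p=\infty$. All the balls involved have measure comparable
to $j^{-n}$, so the result is $\|s\|_p\lesssim\Lambda\sqrt{j/k}\,\|s\|_p$. Since
$s\ne0$, the theorem follows from \eqref{j}.
\end{proof}

\begin{corollary}
For large $k$, every set of interpolation nodes for $H_k$ has Lebesgue constant
at least $c\sqrt k$. If a sequence of sets $X_k$ satisfies
$\Lambda_p(X_k,k)\le\Lambda$, then
\[
 \liminf_{k\to\infty}\frac{\#X_k}{N_k}\ge1+\frac c{\Lambda^2}.
\]
\end{corollary}

In the rest of this section $M$ is a Riemann surface of genus $g$. Then
$\omega=(\deg L)\mu$, and $N_k=k\deg L+1-g$ for large $k$. Let $G$ be the Green
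function defined by
\[
 \frac i\pi\partial\db G(z,\cdot)=\delta_z-\mu,\qquad
 \int G(z,\cdot)\,d\mu=0.
\]
It is symmetric and $G(z,y)=\log d(z,y)+O(1)$. We put
$U_X=\sum_{x\in X}G(\cdot,x)$.

We need nodes whose potential is bounded away from the nodes themselves. The
method of replacing small pieces of a measure by atoms with the same complex
moments goes back to Yulmukhametov \cite{Yul}; see also \cite{MMO}. On the round
sphere, explicit sets with such a potential were constructed in \cite{BEMO}. In
positive genus we must also control the divisor class of the nodes, and so we
allow them to be moved slightly.

\begin{lemma}\label{atoms}
Let $A>0$. For every large integer $q$ there is a set $Y\subset M$ of $q$ points
such that, for Lipschitz functions $f$,
\begin{equation}\label{equi}
 \frac1q\sum_{y\in Y}f(y)=\int f\,d\mu+O\bigl(q^{-1/2}\operatorname{Lip}f\bigr),
\end{equation}
and with the following property. Let $X$ be obtained by moving each point of
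$Y$ a distance at most $A/q$. Then the $q$ points of $X$ are at mutual distances
at least $c/\sqrt q$, and
\begin{equation}\label{pot}
 e^{U_X(z)}\simeq\sqrt q\,d(z,X)\lesssim1,\qquad z\in M.
\end{equation}
The constants in \eqref{pot} and the threshold for $q$ may depend on $A$.
\end{lemma}

\begin{proof}
Put $\ell=q^{-1/2}$. We first split the measure $q\mu$. The Voronoi cells of a
maximal $\ell$-separated set have diameter at most $2\ell$ and measure
comparable to $\ell^2$. Join two cells if their centers are within $2\ell$. The
resulting graph is connected and has bounded degree. A walk around a spanning
tree visits every cell, and each one a bounded number of times. We share the
restriction of $q\mu$ to each cell equally among its visits. This writes $q\mu$
as the sum of a sequence of measures of mass comparable to one, in which any two
consecutive terms are supported in a set of diameter $O(\ell)$.

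Write $q=\sum\nu_i$ with $\nu_i\in\{3,4\}$. We regroup the sequence in order,
splitting a term into multiples of itself when necessary, and obtain
\[
 q\mu=\sum_i\mu_i,\qquad \mu_i\ge0,\qquad \mu_i(M)=\nu_i,\qquad
 \operatorname{diam}\operatorname{supp}\mu_i\lesssim\ell .
\]
Comparing masses, we see that a ball of radius $R\ge\ell$ meets
$O(R^2/\ell^2)$ of the supports.

Next we replace $\mu_i$ by $\nu_i$ atoms. Take a coordinate $\zeta$ from the
atlas such that the support lies well inside its domain, and put
\[
 b=\frac1{\nu_i}\int\zeta\,d\mu_i,\qquad
 \tau=\frac1{\nu_i}\int(\zeta-b)^2\,d\mu_i .
\]
We have $|\zeta-b|\le D\ell$ on the support, with a fixed constant $D$. For
$2D\ell\le t\le3D\ell$, let $Y_i$ consist of the points with coordinates
\[
 b+t\eta+\frac{\tau}{2t}\,\bar\eta,\qquad \eta^{\nu_i}=1.
\]
Since $\sum\eta=\sum\eta^2=0$, the counting measure of $Y_i$ and the measure
$\mu_i$ give the same integrals to $1$, $\zeta$ and $\zeta^2$. Since
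$|\tau|/(2t^2)\le1/8$, the points of $Y_i$ are at mutual distances comparable
to $\ell$, and each of their coordinates changes by at least $\frac78|t-t'|$
when $t$ is replaced by $t'$.

We choose the parameters $t$ one after another. At each step only a bounded
number of earlier points can be within $\ell$ of $Y_i$. Each of them is within
$\delta\ell$ of $Y_i$ for a set of values of $t$ of length $O(\delta\ell)$. For
a small fixed $\delta$ we can thus make $Y=\bigcup Y_i$ a $\delta\ell$-separated
set of $q$ points. Property \eqref{equi} is clear. The points of $X$ are moved
by at most $A\ell^2$, so $X$ is $\delta\ell/2$-separated for large $q$, and
$d(z,X)\lesssim\ell$ for all $z$.

It remains to estimate the potential. If $X_i$ is the image of $Y_i$, then
\[
 U_X(z)=\sum_iT_i,\qquad
 T_i=\sum_{x\in X_i}G(z,x)-\int G(z,\cdot)\,d\mu_i .
\]
Let $d_i$ be the distance from $z$ to the support of $\mu_i$, and let $C_1$ be
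a large constant.

Suppose first that $d_i\ge C_1\ell$. Let $\varphi$ be a fixed smooth potential
of $\mu$ in the chart. On a disc of radius $cd_i$ around $b$, the function
$G(z,\cdot)+\varphi$ is harmonic and equals $\log d_i+O(1)$. On the disc of half
the radius its derivatives of order one and three are therefore $O(d_i^{-1})$
and $O(d_i^{-3})$. Its Taylor polynomial of degree two is the real part of a
polynomial in $\zeta$, and it has the same integral against $Y_i$ and $\mu_i$.
So does the Taylor polynomial of degree one of $\varphi$. Taking into account
the displacement from $Y_i$ to $X_i$, we get
\[
 |T_i|\lesssim\frac{\ell^3}{d_i^3}+\ell^2+\frac{A\ell^2}{d_i}.
\]
There are $O(R^2/\ell^2)$ indices with $R\le d_i<2R$. Summing over dyadic values
of $R$, we see that all these terms contribute $O(1+A)$.

Only a bounded number of indices have $d_i<C_1\ell$. For them we use that
$G=\log d+O(1)$, that $\#X_i=\mu_i(M)$, and that
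$\int|\log(d(z,\cdot)/\ell)|\,d\mu_i\lesssim1$ because $\mu_i\le q\mu$. Thus
\[
 T_i=\sum_{x\in X_i}\log\frac{d(z,x)}\ell+O(1).
\]
If $C_1$ is large, these groups contain a point of $X$ nearest to $z$. By
separation, all their other points are at a distance comparable to $\ell$ from
$z$. Hence $U_X(z)=\log(d(z,X)/\ell)+O(1+A)$, which is \eqref{pot}.
\end{proof}

\begin{theorem}\label{upper}
Let $M$ be a compact Riemann surface. For every large $k$ and every
$0\le m\le N_k$ there is a set $X\subset M$ with $N_k+m$ points such that
\[
 \Lambda_p(X,k)\le C\sqrt{\frac{N_k}{m+1}}\qquad\text{for all }1\le p\le\infty .
\]
In particular there are interpolation nodes for $H_k$ with Lebesgue constant
$O(\sqrt k)$.
\end{theorem}

\begin{proof}
Fix $m_0$ so large that $h=(m+1-g)/\deg L$ satisfies $h\ge h_0$ and $h\simeq m$
for all $m\ge m_0$. It is enough to treat the cases $m=0$ and $m\ge m_0$,
because adding points does not increase $\Lambda_p$.

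Let $q=N_k+m$, and let $X$ be one of the sets of Lemma~\ref{atoms}, to be
specified below. Let $\sigma$ be the canonical section of $\OO(X)$. We give this
bundle the smooth metric for which $|\sigma|=e^{U_X}$. Its curvature is $q\mu$.
The bundle
\[
 F=K_M\otimes L^{-k}\otimes\OO(X)
\]
has degree $g-1+m$ and curvature $(m+1-g)\mu+\theta$. We need a Cauchy kernel
for it.

\begin{lemma}\label{kernel}
The set $X$ can be chosen so that for every $z\in M$ there is a meromorphic
section $\kappa_z$ of $F$, whose only pole is a simple pole at $z$, with
\begin{equation}\label{kappa}
 \lim_{y\to z}d(y,z)|\kappa_z(y)|\simeq1,\qquad
 |\kappa_z(y)|\lesssim\frac{e^{-c\sqrt m\,d(y,z)}}{d(y,z)} .
\end{equation}
\end{lemma}

\begin{proof}
If $m\ge m_0$ we take $X=Y$. Then $F$ has size $h$. Let $\zeta$ be a coordinate
from the atlas, translated so that it vanishes at $z$. Let $\chi$ be a cutoff
function supported in $B_h(z)$, equal to one on $\frac12B_h(z)$, with
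$|d\chi|\lesssim\sqrt h$. The form $\beta=\zeta^{-1}e_z\,\db\chi$ is smooth, it
is supported in $B_h(z)$, and $|\beta|\lesssim h$. By Lemma~\ref{dbar} there is
$v$ with $\db v=\beta$ and
$|v(y)|\lesssim\sqrt h\,e^{-\gamma\sqrt h\,d(y,z)}$. Then
\begin{equation}\label{def}
 \kappa_z=\chi\,\zeta^{-1}e_z-v
\end{equation}
satisfies \eqref{kappa}.

Now let $m=0$. Fix a line bundle $F_0$ of degree $g-1$ without nonzero
holomorphic sections. For $g=0$ this is $\OO(-1)$. For $g\ge1$ it exists because
the effective classes of degree $g-1$ depend on at most $g-1$ parameters. We give
$F_0$ a metric of curvature $(1-g)\mu+\theta$. By the Riemann-Roch theorem
$H^1(M,F_0)=0$, so $\db$ is an isomorphism from the sections of $F_0$ of class
$W^{1,4}$ onto the forms of class $L^4$. By the Sobolev embedding,
$\db v=\beta$ has a solution with $\|v\|_\infty\lesssim\|\beta\|_\infty$. We use
\eqref{def} on the ball $B_1(z)$, with $e_z$ one of a fixed finite set of local
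frames, and obtain sections of $F_0$ that satisfy \eqref{kappa}.

It remains to choose $X$ so that $F$ is isomorphic to $F_0$. The two curvatures
agree, so a constant multiple of the isomorphism is then an isometry. For $g=0$
we take $X=Y$. For $g\ge1$, let $\alpha=(\alpha_1,\dots,\alpha_g)$ be a basis of
the holomorphic $1$-forms. Choose $R$ so that the ball $|\xi|\le R$ of $\C^g$
projects onto the Jacobian of $M$. The real linear map
\[
 V\mapsto\int\alpha(V)\,d\mu
\]
sends the smooth real vector fields onto $\C^g$. Otherwise the real part of a
nonzero holomorphic form would vanish identically. Fix a linear right inverse
$\xi\mapsto V_\xi$, and take $Y$ from Lemma~\ref{atoms} with
$A=\max_{|\xi|\le R+1}\|V_\xi\|_\infty$.

Move each $y\in Y$ along a geodesic to $y_\xi=\exp_y(V_\xi(y)/q)$, and call the
new set $X_\xi$. By \eqref{equi},
\[
 \Phi(\xi):=\sum_{y\in Y}\int_y^{y_\xi}\alpha
 =\frac1q\sum_{y\in Y}\alpha(V_\xi)(y)+O(q^{-1})=\xi+O(q^{-1/2}),
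\]
uniformly for $|\xi|\le R+1$. If $q$ is large and $|\xi_0|\le R$, the continuous
map $\xi\mapsto\xi_0+\xi-\Phi(\xi)$ sends the ball $|\xi|\le R+1$ into itself.
By Brouwer's theorem $\Phi$ takes the value $\xi_0$. Now $\Phi(\xi)$ represents
the image of the divisor $X_\xi-Y$ in the Jacobian. By Abel's theorem,
$\OO(X_\xi-Y)$ can therefore be any prescribed line bundle of degree zero. Since
$F$ and $F_0$ have the same degree, some $X=X_\xi$ gives $F\cong F_0$.
\end{proof}

We return to the theorem. Let $s\in H_k$ and $z\notin X$. Then
$s\kappa_z/\sigma$ is a meromorphic $1$-form, with at most simple poles at $z$
and at the points of $X$. By \eqref{pot} and \eqref{kappa}, the moduli of its
residues at $z$ and at $x\in X$ are comparable to
\[
 \frac{|s(z)|}{\sqrt q\,d(z,X)}\qquad\text{and}\qquad
 \frac{|s(x)|\,|\kappa_z(x)|}{\sqrt q},
\]
respectively. The sum of the residues is zero, and
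$d(z,X)\le\min(d(z,x),C/\sqrt q)$ for every $x\in X$. Hence
\begin{equation}\label{lagrange}
 |s(z)|\lesssim\sum_{x\in X}Q(z,x)|s(x)|,\qquad
 Q(z,x)=\frac{e^{-c\sqrt m\,d(z,x)}}{1+\sqrt q\,d(z,x)} .
\end{equation}
This is trivially true for $z\in X$ as well.

Put $S=\sqrt{q/(m+1)}$. Integration in polar coordinates gives
\[
 \int Q(z,x)\,d\mu(z)\lesssim\frac1{\sqrt q}
 \int_0^{\operatorname{diam}M}e^{-c\sqrt m\,t}\,dt\lesssim\frac Sq .
\]
Since $m\le q$, the function $Q(z,\cdot)$ varies by a bounded factor on each
ball of radius $c/\sqrt q$. By the separation of $X$ and the symmetry of $Q$, it
follows that $\sum_xQ(z,x)\lesssim S$. With \eqref{lagrange} this proves the
case $p=\infty$. For $p<\infty$, H\"older's inequality gives
\[
 \|s\|_p^p\le C^pS^{p-1}\sum_{x\in X}|s(x)|^p\int Q(z,x)\,d\mu(z)
 \le\frac{C^pS^p}q\sum_{x\in X}|s(x)|^p .
\]
Finally $q\simeq k$, so the balls $B_k(x)$, $x\in X$, have bounded overlap. By
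\eqref{mean} we have $q^{-1}\sum_x|s(x)|^p\le C^p\|s\|_p^p$. Thus \eqref{mz}
holds with equal weights and $\Lambda\lesssim S$.
\end{proof}

\section{Several variables}\label{several}

When $n\ge2$, Theorem~\ref{lower} and the Fekete points give
\[
 k^{1/2}\lesssim\inf_{\#X=N_k}\Lambda_\infty(X,k)\lesssim k^n ,
\]
and the lower bound persists if $O(k^{n-1})$ further nodes are allowed. In
particular it applies to the homogeneous polynomials on the sphere of
$\C^{n+1}$, although their projection constants are bounded.

The upper bound can be improved if $M$ is a product of $n$ Riemann surfaces and
$L$ is the product of positive bundles on the factors, with the product metric.
Then $H_k$ is a tensor product, and the Lebesgue constant of a Cartesian product
of nodes is the product of the Lebesgue constants. Theorem~\ref{upper} thus
gives nodes with $\Lambda_\infty\lesssim k^{n/2}\simeq\sqrt{N_k}$.

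We have not determined the true exponent for any manifold of dimension at least
two. The proof of Theorem~\ref{upper} uses that the nodes form a divisor, so
that a single section $\sigma$ governs the whole interpolation formula. This has
no direct analogue in several variables.

\begin{thebibliography}{99}

\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava,
\emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. \textbf{41} (2012),
1704--1721.

\bibitem{BEMO} C. Beltr\'an, U. Etayo, J. Marzo and J. Ortega-Cerd\`a,
\emph{A sequence of polynomials with optimal condition number}, J. Amer. Math.
Soc. \textbf{34} (2021), 219--244.

\bibitem{Bern} B. Berndtsson, \emph{Bergman kernels related to Hermitian line
bundles over compact complex manifolds}, Contemp. Math. \textbf{332} (2003),
1--17.

\bibitem{BC} B. Berndtsson and Ph. Charpentier, \emph{A Sobolev mapping property
of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

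\bibitem{Beu} A. Beurling, \emph{The collected works of Arne Beurling}, vol.~2,
Birkh\"auser, Boston, 1989.

\bibitem{BGL} A. Borichev, K. Gr\"ochenig and Yu. Lyubarskii, \emph{Frame
constants of Gabor frames near the critical density}, J. Math. Pures Appl.
\textbf{94} (2010), 170--182.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry},
Institut Fourier, Grenoble, 2012.

\bibitem{GHOR} K. Gr\"ochenig, A. Haimi, J. Ortega-Cerd\`a and J. L. Romero,
\emph{Strict density inequalities for sampling and interpolation in weighted
spaces of holomorphic functions}, J. Funct. Anal. \textbf{277} (2019), 108282.

\bibitem{LOC} N. Lev and J. Ortega-Cerd\`a, \emph{Equidistribution estimates for
Fekete points on complex manifolds}, J. Eur. Math. Soc. \textbf{18} (2016),
425--464.

\bibitem{MMO} N. Marco, X. Massaneda and J. Ortega-Cerd\`a, \emph{Interpolating
and sampling sequences for entire functions}, Geom. Funct. Anal. \textbf{13}
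(2003), 862--914.

\bibitem{OCS} J. Ortega-Cerd\`a and J. Saludes, \emph{Marcinkiewicz-Zygmund
inequalities}, J. Approx. Theory \textbf{145} (2007), 237--252.

\bibitem{RW} J. Ryll and P. Wojtaszczyk, \emph{On homogeneous polynomials on a
complex ball}, Trans. Amer. Math. Soc. \textbf{276} (1983), 107--116.

\bibitem{Seip} K. Seip, \emph{Density theorems for sampling and interpolation in
the Bargmann-Fock space I}, J. Reine Angew. Math. \textbf{429} (1992), 91--106.

\bibitem{Yul} R. S. Yulmukhametov, \emph{Approximation of subharmonic
functions}, Anal. Math. \textbf{11} (1985), 257--282.

\end{thebibliography}
\end{document}
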